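\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}

\title{Linear cycles in supercritical percolation\\ on vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binomial random graph and in the percolated hypercube, a cycle of linear length appears as soon as a giant component does. We show that the same happens on every $n$-vertex vertex-transitive graph of bounded degree and diameter at most $n/(\log n)^5$. This follows from a criterion which needs neither symmetry nor bounded degrees, and which also covers the hypercube. Along the way, we prove that a connected graph of bounded degree has a cycle of linear length if every set $S$ of at most half of its vertices has $\Omega((\log|S|)^{3+\eps})$ boundary edges.
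\end{abstract}

\section{Introduction}

Given a host graph $G$, let $G_p$ be the random subgraph which keeps each edge independently with probability $p$. A cycle of linear length in $G_p$ can exist only if $G_p$ has a giant component. For the complete graph, Ajtai, Koml\'os and Szemer\'edi~\cite{AKS81} proved the converse: for every fixed $\lambda>1$, \textbf{whp}\footnote{With high probability, that is, with probability tending to one as the order $n$ of the host tends to infinity.} $G(n,\lambda/n)$ has a cycle of length $\Omega(n)$.

The corresponding statement for the hypercube $Q^d$ took more than forty years longer. Its giant component was found in~\cite{AKS82}, see also~\cite{BKL92}, and the threshold for Hamiltonicity was determined by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO}. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev showed that, for large $\lambda$, the graph $Q^d_{\lambda/d}$ typically has a nearly spanning cycle~\cite{ADEKKL1}, and cycles of all shorter even lengths~\cite{ADEKKL2}. Anastos~\cite{An26} recently obtained a linear cycle for every $\lambda>1$. These proofs use layers and subcubes, and both~\cite{ADEKKL1} and~\cite{ADEKKL2} ask what remains true for other hosts.

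For hosts without such a structure, the known results rest on expansion. Strong vertex expansion gives long cycles after percolation~\cite{CDEK}. Under milder assumptions, Diskin, Kang, Krivelevich and Markbreit~\cite{DKKM} found cycles of length $\Omega(n/(d\log d))$ in supercritical percolation on $d$-regular graphs. For general vertex-transitive hosts, even the case $p=1$ was open until this year. Following work of Christoph, Hunter and Sudakov~\cite{CHS} and of Li and Methuku~\cite{LM}, Ma and Zhao~\cite{MZ} proved that every connected vertex-transitive graph has a cycle of linear length, which is Lov\'asz's conjecture up to a constant factor.

Our main result says that, on vertex-transitive hosts, linear cycles survive all the way down to the threshold for the giant component, wherever that threshold lies.

\begin{thm}\label{thm:main}
For every $d\ge3$ and $\eps>0$, there is $c>0$ such that the following holds. Let $G$ be a connected vertex-transitive graph on $n$ vertices, of degree at most $d$ and diameter at most $n/(\log n)^5$, and let $p\le 1-\eps$. If $G_p$ has a component of order at least $\eps n$ with probability at least $\eps$, then \textbf{whp} $G_{p+\eps}$ contains a cycle of length at least $cn$.
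\end{thm}

The assumption on $G_p$ is essentially the definition of supercriticality of Easo and Hutchcroft~\cite{EH1}. It already forces $\diam(G)=O(n/\log n)$ (see Section~\ref{sec:transitive}), so our condition on the diameter excludes only a polylogarithmic window.

We derive Theorem~\ref{thm:main} from a criterion for arbitrary hosts. Write $\partial_G(S)$ for the number of edges of $G$ with exactly one endpoint in $S$.

\begin{thm}\label{thm:general}
Fix $\alpha\in(0,1]$ and $\Delta\ge1$. Suppose that a sequence of $n$-vertex graphs $G$ and probabilities $p=p(n)$ satisfies the following.
\begin{enumerate}[\upshape(A1)]
\item $p\le1-\alpha$, and $G$ has maximum degree at most $\Delta/p$.
\item $p\,\partial_G(S)\ge\alpha\min\{|S|^\alpha,(\log n)^5\}$ for every $S\subseteq V(G)$ with $|S|\le n/2$.
\item For every $\eta>0$ there is $m=m(\eta)$ such that, for all large $n$, any two sets of $m$ vertices are joined by a path in $G_p$ with probability at least $1-\eta$.
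\end{enumerate}
Then, for all $\eps\in(0,\alpha)$ and $\delta>0$, there is $c>0$, depending only on $\alpha,\Delta,\eps,\delta$ and the function $m$, such that for all large $n$ the graph $G_{(1+\eps)p}$ contains a cycle of length at least $cn$ with probability at least $1-\delta$.
\end{thm}

When the degree grows, (A3) follows once the giant component has its expected size. Let $y(\lambda)$ be the survival probability of a Galton--Watson process with offspring distribution Poisson$(\lambda)$.

\begin{cor}\label{cor:growing}
Fix $\lambda>1$ and $\alpha,\eps>0$. Let $G$ be a connected $d$-regular vertex-transitive graph on $n$ vertices, where $d\to\infty$ and $d=n^{o(1)}$. Suppose that $\partial_G(S)\ge\alpha d\min\{|S|^\alpha,(\log n)^5\}$ whenever $|S|\le n/2$, and that \textbf{whp} $G_{\lambda/d}$ has a component of order at least $(y(\lambda)-o(1))n$. Then \textbf{whp} $G_{(\lambda+\eps)/d}$ contains a cycle of length $\Omega(n)$.
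\end{cor}

By Harper's inequality $\partial_{Q^d}(S)\ge|S|(d-\log_2|S|)$~\cite{Har64} and by~\cite{AKS82,BKL92}, the hypercube qualifies for every $\lambda>1$. We thus recover the linear cycle of~\cite{An26}, though not the sharp dependence on $\lambda-1$ obtained there.

The combinatorial core of our proof is a way of merging cycles which needs very little connectivity. On its own, it gives the following.

\begin{thm}\label{thm:det}
For all $\Delta\ge3$ and $\alpha>0$, there is $c>0$ such that the following holds for all large $n$. If $H$ is a connected $n$-vertex graph of maximum degree at most $\Delta$, and $\partial_H(S)\ge\alpha(\log|S|)^{3+\alpha}$ whenever $1\le|S|\le n/2$, then $H$ contains a cycle of length at least $cn$.
\end{thm}

In particular, every bounded-degree graph of isoperimetric dimension greater than one, and every bounded-degree sublinear expander, has a linear cycle. Unbalanced complete bipartite graphs show that some bound on the degrees is necessary.

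Several questions remain. We expect that Theorem~\ref{thm:main} needs no condition on the diameter, and that it holds for unbounded degrees with $(1+\eps)p$ in place of $p+\eps$, but we prove neither. We do not know how far the exponent $3$ in Theorem~\ref{thm:det} can be lowered. Finally, our method does not control the exact length of the cycle, and it would be interesting to describe the cycle spectrum in this generality, as was done for the hypercube in~\cite{ADEKKL2}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and collects tools. Theorems~\ref{thm:general} and~\ref{thm:det} are proved in Section~\ref{sec:proof}. In Section~\ref{sec:transitive} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:growing}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are natural, and $n$ is always assumed to be large. Disjoint subgraphs are vertex-disjoint unless stated otherwise. For disjoint vertex sets $A$ and $B$, a \emph{cut between $A$ and $B$} is the set of edges leaving some $S$ which contains $A$ and avoids $B$. An \emph{arc} of a cycle is a subpath, including its two ends. We couple the graphs $G_p$ so that $G_p\subseteq G_{p'}$ for $p\le p'$, and write $u\leftrightarrow v$ if $u$ and $v$ lie in the same component of $G_p$. In a vertex-transitive graph, $\beta(r)$ is the number of vertices in a ball of radius $r$.

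\subsection{Auxiliary results}
We freely use Harris' inequality, Russo's formula and the integrality of maximum flows. We also need two classical facts about multigraphs.

\begin{lemma}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che77}]\label{l:LC}
Let $T$ be a set of at least two vertices in a multigraph, and suppose that all vertices outside $T$ have even degree. For $t\in T$, let $\nu(t)$ be the least size of a cut between $\{t\}$ and $T\setminus\{t\}$. Then there are edge-disjoint paths, each with distinct ends in $T$ and no inner vertex in $T$, such that every $t\in T$ is an end of exactly $\nu(t)$ of them.
\end{lemma}

\begin{lemma}\label{l:petersen}
If all degrees of a multigraph are even and at most $2g$, then its edges can be partitioned into $g$ subgraphs in which all degrees are $0$ or $2$.
\end{lemma}

Lemma~\ref{l:petersen} is Petersen's $2$-factor theorem, applied after adding loops. The next three results are used only in Section~\ref{sec:transitive}.

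\begin{lemma}[Talagrand~\cite{Tal94}]\label{l:talagrand}
There is an absolute constant $c>0$ with the following property. Let $\pi(\rho)$ be the probability of an increasing event determined by finitely many independent Bernoulli$(\rho)$ variables. If each variable is pivotal with probability at most $I$, then
\[\pi'(\rho)\ge c\,\pi(\rho)(1-\pi(\rho))\,\frac{\log(1/I)}{\rho\log(2/\rho)}.\]
\end{lemma}

\begin{lemma}[Hutchcroft~{\cite[Corollary 1.7]{Hut20}}]\label{l:ghost}
There is an absolute constant $C$ such that, for every finite connected vertex-transitive graph $G$ of degree $d$ and every edge $xy$, the probability that $x$ and $y$ lie in distinct components of $G_\rho$, both of order at least $s$, is at most $Cd/\sqrt{\rho s}$.
\end{lemma}

\begin{lemma}[Tessera and Tointon~{\cite[Corollary 1.5]{TT21}}]\label{l:TT}
There is an absolute constant $C$ such that, if a connected vertex-transitive graph satisfies $\beta(r)\le r^2/C$ for some integer $r\ge C$, then $\beta(r')\le C(r'/r)\beta(r)$ for all integers $r'\ge r$.
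\end{lemma}

The last lemma supplies the cycles from which we start. Related depth-first search arguments appear in~\cite{Kri19,An26}.

\begin{lemma}\label{l:start}
Let $H$ be a graph with at most $n$ vertices and maximum degree at most $D$, and let $\ell\ge3$ and $t\ge1$ be integers. Let $X$ be the vertex set of a maximal family of disjoint cycles of length at least $\ell$ in $H$. Then $V(H)$ can be partitioned into sets of size at most $Dt$ so that at most $D|X|+D\ell n/t$ edges join different parts.
\end{lemma}
\begin{proof}
Make each vertex of $X$ a part, and take a depth-first search forest of $H-X$. Every edge of $H-X$ joins a vertex to an ancestor. By the maximality of the family, the two are at distance less than $\ell$ in the forest. As long as possible, choose a lowest vertex whose remaining subtree has at least $t$ vertices, and cut this subtree off as a part. It has at most $1+D(t-1)\le Dt$ vertices. Each tree that is left at the end forms one more part.

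An edge of $H-X$ between different parts goes from a part that was cut off to one of the $\ell$ nearest proper ancestors of its top vertex. At most $n/t$ parts were cut off, and each accounts for at most $D\ell$ such edges.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:det}}\label{sec:proof}
We begin with a family of disjoint cycles, of at least a large constant length, covering a linear number of vertices. We then reduce the number of cycles. There are three ingredients.
\begin{itemize}
\item (Merging) If most cycles are $k$-edge-connected to the rest of the family, then the number of cycles can be reduced. In a graph of bounded degree, halving it costs an $O(k^{-1/3})$ fraction of their vertices.
\item (Connecting) After sprinkling, two sets are separated with probability exponentially small in the minimum cut between them.
\item (Sparse cuts) Consequently, few vertices of the giant component lie in large sets with few boundary edges. So $k$ grows with the cycles, and the losses are summable.
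\end{itemize}

\paragraph{Merging cycles.}
Suppose that some vertices of a graph $H$ are marked. The \emph{weight} of a subgraph is its number of marked vertices, and $w(\cC)$ denotes the total weight of a family $\cC$.

\begin{lemma}\label{l:merge}
Let $q$ and $D$ be positive integers, let $L>0$, and set $k=10^{11}q^3D$. Let $\cC$ be a family of $P\ge2$ disjoint cycles in $H$ with $w(\cC)\le LP$. Suppose that
\begin{enumerate}[\upshape(i)]
\item for at least $3P/4$ of the cycles, every cut between the cycle and the union of the other cycles has at least $k$ edges, and
\item at most $kP/100$ edges of $H$ are incident to vertices of degree greater than $D$.
\end{enumerate}
Then $H$ contains a family $\cC'$ of $P'<P$ disjoint cycles with $w(\cC')\ge w(\cC)-(P-P')L/q$.
\end{lemma}
\begin{proof}
Set $h=k/D$ and $\mu=L/q$. At most $P/4$ cycles have weight greater than $4L$. Hence at least $P/2$ cycles have the property in (i) and weight at most $4L$. Call these \emph{good}.

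\emph{Step 1: rungs.} Contract each cycle to a vertex, double every edge, and apply Lemma~\ref{l:LC} with $T$ the set of contracted cycles. We obtain paths in $H$ which join distinct cycles, have no inner vertex on a cycle, and use each edge at most twice in total. Let every good cycle select $2k$ of the paths that end on it. This gives at least $kP$ selections.

By (ii), at most $kP/50$ paths contain a vertex of degree greater than $D$. Discarding them cancels at most $kP/25$ selections, and every vertex lies on at most $2D$ of the remaining paths. Colour each cycle red or blue at random, and keep a selection if the selecting cycle is red and the other end of the path is on a blue cycle. Fix a colouring for which at least $0.24kP$ selections are kept.

Send $1/(2D)$ units along each kept path. This is a flow of value at least $0.12hP$ from the good red cycles to the blue cycles. It loads each vertex by at most $1$, and each red cycle emits at most $h$ units. By integrality, there are at least $0.12hP$ disjoint paths from good red cycles to blue cycles, with no inner vertex on a cycle, of which at most $h$ start on any one cycle. We call them \emph{rungs}. The red end of a rung is its \emph{foot} and the blue end is its \emph{head}. Let $\mathcal R$ be the set of red cycles with at least $h/20$ rungs. Then $|\mathcal R|\ge0.07P\ge P/15$.

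\emph{Step 2: ears.} On each $C\in\mathcal R$, take $h/20$ feet and split them into $250q$ groups of $2\cdot10^7q^2$ consecutive feet. The groups span disjoint arcs, so one of them spans an arc of weight at most $4L/(250q)\le\mu/20$. Retain only the rungs of this group. Any two of them, together with an arc of $C$, form a path between their heads which contains all of $C$ apart from weight at most $\mu/20$. We call such a path an \emph{ear} of $C$.

Suppose that two retained heads of the same $C$ are the ends of an arc of weight at most $\mu/2$ of a blue cycle. Replacing this arc by the ear merges the two cycles and loses weight at most $\mu$, so we are done. We may therefore assume that this never happens.

\emph{Step 3: distant heads.} Call two retained heads of $C$ \emph{close} if they are the ends of a blue arc of weight at most $1000L$. Start at a retained head of $C$ and walk along its blue cycle in a fixed direction. The arc to the $i$-th subsequent retained head of $C$ contains $\lceil i/2\rceil$ disjoint arcs between consecutive such heads, so its weight exceeds $i\mu/4$. Thus each head is close to fewer than $8000q$ others. We can therefore choose greedily $g:=2000q$ retained heads of $C$, no two of which are close. Do this for every $C\in\mathcal R$.

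\emph{Step 4: the switch.} On each blue cycle, split the chosen heads into pairs of consecutive ones, leaving out at most one. The pairs span disjoint arcs, which we call \emph{gaps}. Fewer than $20qP$ gaps have weight greater than $\mu/20$, and we discard these. View each remaining gap as an edge between the two members of $\mathcal R$ to which its ends belong. This defines a multigraph on $\mathcal R$ of maximum degree at most $g$. It has no loops, since no two chosen heads of one cycle are close.

Removing a suitable forest makes all degrees even. The number of edges left is at least
\[\frac{g|\mathcal R|-P}{2}-20qP-P\ge\frac{g|\mathcal R|}{4}.\]
By Lemma~\ref{l:petersen}, there is a $2$-regular subgraph with $j\ge|\mathcal R|/2\ge P/30$ vertices and $j$ edges. Delete the edges and the inner vertices of the corresponding $j$ gaps. Each of the corresponding $j$ red cycles has exactly two heads among the ends of these gaps, and we replace it by the ear between them. The result is $2$-regular, so it is a family $\cC'$ of disjoint cycles. The weight lost is at most $j\mu/10$.

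A cycle of $\cC'$ without an ear is an untouched member of $\cC$, and there are at most $P-j$ of these. At most $j/2$ cycles contain two or more ears. A cycle with exactly one ear contains a blue arc between two chosen heads of the same red cycle, which has weight greater than $1000L$. There are at most $P/1000\le0.03j$ such cycles. Hence $P-P'\ge0.47j$, and the weight lost is at most $(P-P')\mu$.
\end{proof}

We now iterate Lemma~\ref{l:merge}.

\begin{proposition}\label{p:iterate}
For every $b>0$ there is $\ell_0$ such that the following holds for $\ell\ge\ell_0$. Let $X$ be the vertex set of a non-empty family of disjoint cycles of length at least $\ell$ in a graph $H$. Suppose that for every integer $P\in[8,|X|/\ell]$, with $L=|X|/P$ and $q=\lceil(\log L)^{1+b}\rceil$, there is a positive integer $D$ such that
\begin{enumerate}[\upshape(a)]
\item every family of disjoint sets $S$ with $|S\cap X|>L/q$ and $\partial_H(S)<10^{11}q^3D$ has at most $P/4$ members, and
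\item at most $P$ edges of $H$ are incident to vertices of degree greater than $D$.
\end{enumerate}
Then $H$ contains a cycle of length at least $|X|/16$.
\end{proposition}
\begin{proof}
Mark the vertices of $X$. Let $\cC$ be any family of $P\in[8,|X|/\ell]$ disjoint cycles, so that $w(\cC)\le LP$. We claim that it can be replaced by a family of $P'<P$ disjoint cycles while losing weight at most $(P-P')L/q$. If some cycle has weight at most $L/q$, we delete it. So assume that none does.

For $C\in\cC$, consider the sets which contain $C$ and avoid the other cycles. Let $S_C$ be one with minimum boundary, and subject to this of minimum size. For $C\ne C'$ we have
\[\partial_H(S_C\setminus S_{C'})+\partial_H(S_{C'}\setminus S_C)\le\partial_H(S_C)+\partial_H(S_{C'}).\]
So $S_C\setminus S_{C'}$ also has minimum boundary, and hence equals $S_C$. Thus the sets $S_C$ are disjoint. Now (a) and (b) imply (i) and (ii) of Lemma~\ref{l:merge}, and the claim follows.

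Starting with the given family, apply the claim until fewer than $8$ cycles remain. The function $f(x)=x/(\log x)^{1+b}$ is increasing for large $x$, so passing from $P$ to $P'$ costs at most $\sum_{P'<i\le P}f(|X|/i)$. Grouping the values $|X|/i$ dyadically, the total loss is at most
\[\sum_{1\le i\le|X|/\ell}f(|X|/i)\le2|X|\sum_{j\ge\lfloor\log_2\ell\rfloor}(j\log2)^{-1-b}\le|X|/2,\]
provided $\ell_0$ is large. One of the remaining cycles therefore has weight at least $|X|/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $b=\alpha/4$, let $\ell$ be a large constant, and let $t$ be a constant which is large in terms of $\ell$. Every set $S$ of size at most $\Delta t$ satisfies $\partial_H(S)\ge4\Delta\ell|S|/t$. Indeed, this follows from connectivity if $|S|\le t/(4\Delta\ell)$, and from the isoperimetric assumption otherwise. So at least $2\Delta\ell n/t$ edges join different parts of the partition in Lemma~\ref{l:start}, which gives $|X|\ge\ell n/t$.

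Apply Proposition~\ref{p:iterate} with $D=\Delta$. Condition (b) is trivial. For $L\ge\ell$ we have $\alpha(\log(L/q))^{3+\alpha}\ge10^{11}q^3\Delta$. Hence every set in (a) has more than $n/2$ vertices, and a disjoint family of them has at most one member.
\end{proof}

\paragraph{Connecting large sets.}
For the rest of this section we assume (A1)--(A3). Constants may depend on $\alpha$, $\Delta$, $\eps$ and the function $m$.

The next lemma is a counterpart, for finite graphs of arbitrary degree, of the supercritical sharpness theorem of Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion~\cite{DERST}. The idea of testing small open seeds along a cut on which two connection probabilities change places is modelled on their work, and seeds go back to Grimmett and Marstrand~\cite{GM90}. The last step is the thinning argument of~\cite{ACCFR}.

\begin{lemma}\label{l:connect}
Fix $\eps\in(0,\alpha/2)$. There are constants $m$ and $c>0$ such that the following holds. Let $A,B$ be disjoint sets of at least $m$ vertices, and suppose that every cut between them in $G$ has at least $\varphi/p$ edges. Keep each edge that meets $A\cup B$ with probability $2\eps p$, and every other edge with probability $(1+2\eps)p$, independently. Then, for every integer $k\ge0$, the resulting graph has a cut between $A$ and $B$ with at most $k$ edges with probability at most $2(3/\eps)^k\e^{-c\varphi}$.
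\end{lemma}
\begin{proof}
Let $G'$ be defined in the same way with $\eps$ in place of $2\eps$. It can be obtained from the graph in the statement by deleting edges independently, each with probability at least $\eps/3$. A given cut with at most $k$ edges is then deleted entirely with probability at least $(\eps/3)^k$. So it suffices to show that $G'$ has no path from $A$ to $B$ with probability at most $2\e^{-c\varphi}$.

Choose $\eta$ with $\eta^{\alpha\eps/3}\le1/400$, and let $m=m(\eta)$ be given by (A3). Let $M=\lfloor c_1\varphi\rfloor$, where $c_1\le\eps/3$ is a small constant. We may assume that $M\ge1$. We may also assume that $G'$ contains the following independent random edge sets, in each of which the edges appear independently:
\begin{itemize}
\item $\omega$, containing each edge disjoint from $A\cup B$ with probability $p$;
\item $\xi$, containing each edge with probability $\eps p/3$;
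\item $\chi_1,\dots,\chi_M$, each containing each edge with probability $\eps p/(3M)$;
\item for every vertex $u$, $i\in\{1,\dots,m\}$ and $j\in\{1,2\}$, a set $\zeta_j(u,i)$ containing each edge at $u$ with probability $\eps p/(12m)$.
\end{itemize}

\emph{Seeds.} The \emph{$j$-seed} of a vertex $v$ is grown as follows. Start with $\sigma=\{v\}$. At step $i=1,\dots,m-1$, look at the sets $\zeta_j(u,i)$ with $u\in\sigma$. If some edge in them leaves $\sigma$, add the outer endpoint of the first such edge to $\sigma$. Otherwise the seed fails. A seed which does not fail is a set of $m$ vertices, connected in $G'$. By (A2), at least $\alpha/p$ edges leave $\sigma$ at each step. So the seed succeeds with probability at least
\[\gamma:=\big(1-\e^{-\alpha\eps/(12m)}\big)^m.\]
By (A1), counting paths shows that for any vertex $z$, the expected number of vertices whose $j$-seed reaches $z$ is at most $C_1:=m\Delta^m$.

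\emph{The state of the process.} We run $M$ rounds. We maintain a set $Z$ of explored vertices, partitioned into \emph{blocks}, and a set $F$ of used vertices. Each block is connected in $G'$ once $A$ and $B$ are contracted. The set $\omega$ is unexposed on the edges disjoint from $Z$, the set $\xi$ is unexposed on the edges not contained in $Z$, and the sets $\zeta_j(u,i)$ with $u\notin F$ are unexposed. Initially the blocks are $A$ and $B$, and $F=\varnothing$. We stop as soon as $A$ and $B$ lie in one block.

Fix a state, and let $Y$ be the block containing $A$. For a vertex set $\sigma$, let $\bar\sigma$ be the set of vertices reachable from $\sigma\setminus Z$ along edges of $\omega$ in $G-Z$. Say that $\sigma$ \emph{attaches} to $W\subseteq Z$ if $\sigma$ meets $W$ or some edge of $\xi$ joins $\bar\sigma$ to $W$. Let $a(\sigma)$ and $b(\sigma)$ be the conditional probabilities that $\sigma$ does not attach to $Y$ and to $Z\setminus Y$, respectively. We claim that
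\begin{equation}\label{eq:ab}
\min\{a(\sigma),b(\sigma)\}\le1/20\qquad\text{whenever }|\sigma|=m.
\end{equation}
This is clear if $\sigma$ meets $Z$. Otherwise, let $N$ be the number of edges of $G$ between $\bar\sigma$ and $Z$. Then $\EE(1-p)^N$ is the probability that $G_p$ has no path from $\sigma$ to $Z$, which is at most $\eta$. Since $p\le1-\alpha$, we have $(1-p)^N\ge\e^{-pN/\alpha}$. By the inequalities of Harris and Jensen,
\[a(\sigma)b(\sigma)\le\EE(1-\eps p/3)^N\le\EE\big[(1-p)^{N\alpha\eps/3}\big]\le\eta^{\alpha\eps/3}\le1/400,\]
which proves \eqref{eq:ab}.

Call a seed \emph{left} if it succeeds and $a(\sigma)\le1/20$, and \emph{right} if it succeeds and $b(\sigma)\le1/20$. Let $U$ be the set of vertices outside $Z\setminus Y$ whose seed, grown with fresh randomness, is left with probability at least $\gamma/2$. Then $Y\subseteq U$ and $B\cap U=\varnothing$, so at least $\varphi/p$ edges leave $U$. A fresh seed of any vertex outside $U$ is right with probability at least $\gamma/2$. This is immediate for vertices of $Z\setminus Y$, and follows from \eqref{eq:ab} for the others.

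\emph{One round.} In round $t$, expose $\chi_t$. With probability at least $1-\e^{-\eps\varphi/(3M)}\ge1/2$, it contains an edge leaving $U$. If so, choose one such edge $xy$ uniformly at random, with $x\in U$. Grow the $1$-seed of $x$ and the $2$-seed of $y$, abandoning a seed as soon as it contains a vertex of $F$. Then add the vertices of both seeds to $F$. The round is \emph{active} if neither seed is abandoned, the first is left, and the second is right.

The edge $xy$ is uniform among the edges leaving $U$. So a given vertex equals $x$ with probability at most $\Delta/\varphi$, and the same holds for $y$. Until they reach $F$, the two seeds behave as independent fresh seeds. As $|F|\le2mM$, one of them reaches $F$ with probability at most $4mMC_1\Delta/\varphi$. This is at most $\gamma^2/8$ if $c_1$ is small. Hence the round is active with probability at least $\frac12(\gamma^2/4-\gamma^2/8)=\gamma^2/16$.

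In an active round, let $\sigma$ be the union of the two seeds. It is connected in $G'$ through the edge $xy$. Expose $\bar\sigma$ and the edges of $\xi$ between $\bar\sigma$ and $Z$. Add $\bar\sigma$ to $Z$, and form a single block from $\bar\sigma$ and all the blocks to which $\sigma$ attaches. The number of blocks increases by at most one. With probability at least $9/10$, the set $\sigma$ attaches both to $Y$ and to another block, and then the number of blocks decreases. In a round which is not active, the blocks do not change.

\emph{Conclusion.} Let $N_t$ be the number of blocks after round $t$. Let $\Psi_t=3^{N_t}$ if the process has not stopped, and $\Psi_t=0$ otherwise. An active round multiplies $\Psi$ by at most $0.9/3+0.1\cdot3=0.6$ in expectation. Therefore $\EE\Psi_M\le9(1-\gamma^2/40)^M$. If the process has not stopped, then $\Psi_M\ge9$. This has probability at most $(1-\gamma^2/40)^M\le2\e^{-c\varphi}$.
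\end{proof}

\paragraph{Sparse cuts are rare.}
Our cycles depend on the whole random graph, so we need a statement about all sets at once. Put
\[\kappa=22/\alpha\qquad\text{and}\qquad k(L)=\big\lfloor\min\{L^{\alpha/4},(\log n)^{9/2}\}\big\rfloor.\]

\begin{lemma}\label{l:typical}
Fix $\eps\in(0,\alpha/2)$ and $\delta>0$. Let $G^-=G_p$ and $G^+=G_{(1+2\eps)p}$, and let $K$ be the set of vertices in components of $G^-$ of order at least $\sqrt n$. There are constants $\theta>0$ and $L_0$ such that, with probability at least $1-\delta$, the following hold for all integers $L\in[L_0,n]$.
\begin{enumerate}[\upshape(P1)]
\item $|K|\ge\theta n$.
\item If $S_1,\dots,S_r$ are disjoint sets with $L\le|S_i\cap K|\le|K|/2$ and $\partial_{G^+}(S_i)\le k(L)$ for all $i$, then $\sum_i|S_i\cap K|\le n/L^\kappa$.
\item At most $n/L^\kappa$ edges of $G^+$ are incident to vertices of degree greater than $\log L$.
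\end{enumerate}
\end{lemma}
\begin{proof}
For (P1), let $m=m(\delta/6)$ and $\theta=1/(2m)$. Given $G^-$, two independent uniformly random sets of $m$ vertices are joined by a path with probability at most $m^2((|K|/n)^2+1/\sqrt n)$. This is at most $1/2$ if $|K|<\theta n$. So (A3) shows that (P1) fails with probability at most $\delta/3$.

For (P3), the expected number of edges in question is at most $n\sum_{j>\log L}j(2\Delta)^j/j!$, which is at most $n/L^{\kappa+2}$ for large $L$. By Markov's inequality and a union bound over $L\ge L_0$, (P3) fails with probability at most $\delta/3$.

For (P2), fix $L$ and set
\[k=k(L),\qquad\psi=\min\{L^{\alpha/2},(\log n)^5\},\qquad s=\lceil\psi^{1/\alpha}\rceil.\]
For large $L$ we have $\psi\ge(\log L)^5$, $k\le\psi^{9/10}$, $2ks\le L$ and $s\le\sqrt n$. Call an ordered pair of vertices $(u,v)$ \emph{bad} if there is a set $S$ with $u\in S$, $v\notin S$ and $\partial_{G^+}(S)\le k$, such that the component of $u$ in $G^-[S]$ and the component of $v$ in $G^--S$ both have order at least $s$.

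To bound the probability of this, fix two sets $J,J'\subseteq\{1,\dots,s+k\}$ of size at most $k$. Grow a set $A$ from $\{u\}$ by querying, one at a time and in a fixed order, whether the edges from $A$ to vertices outside $A\cup\{v\}$ lie in $G^-$. When the $i$-th edge of $G^-$ is found, add its outer endpoint to $A$, unless $i\in J$. Stop when $|A|=s$. Then grow a set $B$ from $\{v\}$ in $G-A$ in the same way, using $J'$. Suppose that $S$ witnesses that $(u,v)$ is bad. Then some choice of $J$ and $J'$ rejects exactly the edges that cross between $S$ and its complement. For this choice we obtain sets $A\subseteq S$ and $B\subseteq V(G)\setminus S$ of size $s$, with a cut of at most $k$ edges between them in $G^+$.

For fixed $J$ and $J'$, condition on the queries, and suppose that both sets reach size $s$. All queried edges meet $A\cup B$, and each of them lies in $G^+$ with conditional probability at least $2\eps p$. So $G^+$ dominates the graph of Lemma~\ref{l:connect}. By (A2), that lemma applies with $\varphi=\alpha\psi$. Summing over $J$ and $J'$ gives, for large $L$,
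\[\PP[(u,v)\text{ is bad}]\le(s+k+1)^{2k}\cdot2(3/\eps)^k\e^{-c\alpha\psi}\le\e^{-c\alpha\psi/2}\le L^{-\kappa-3}.\]
Hence, with probability at least $1-\delta/3$, there are at most $n^2/L^{\kappa+1}$ bad pairs for every $L\ge L_0$.

Now let $S$ be one of the sets in (P2). A component of $G^-[S]$ which meets $K$ and has fewer than $s$ vertices sends an edge of $G^-$ out of $S$. So such components cover at most $ks$ vertices, and the same holds for $G^--S$. Therefore the number of bad pairs $(u,v)$ with $u\in S$ is at least
\[(|S\cap K|-ks)(|K\setminus S|-ks)\ge|S\cap K|\,|K|/8.\]
Summing over the disjoint sets $S_i$ and using (P1) gives $\sum_i|S_i\cap K|\le8n/(\theta L^{\kappa+1})\le n/L^\kappa$.
\end{proof}

\paragraph{Finding the cycle.}
We sprinkle twice. The first round provides the initial cycles, and the second allows us to merge them.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
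By monotonicity, we may assume that $\eps$ is small. After halving $\alpha$ and doubling $\Delta$, we may assume that (A1)--(A3) hold at every parameter in $[p,(1+\eps)p]$. Let $G_1\subseteq G_2\subseteq G_3\subseteq G_{(1+\eps)p}$ be the percolated graphs with parameters $p$, $(1+2\eps/5)p$ and $(1+2\eps/5)^2p$. Let $K_i$ be the set of vertices in components of $G_i$ of order at least $\sqrt n$, so that $K_1\subseteq K_2$. With probability at least $1-\delta$, the conclusions of Lemma~\ref{l:typical} hold both for $(G_1,G_2,K_1)$ and for $(G_2,G_3,K_2)$. Assume that they do, and let $\ell$ be a sufficiently large integer constant.

Set $L_1=\lceil\ell^{8/\alpha}\rceil$, $k_1=k(L_1)\ge\ell^2$, $D_1=\lfloor\log L_1\rfloor$ and $t=k_1L_1$. Apply Lemma~\ref{l:start} to the subgraph of $G_2$ induced by the vertices of $K_2$ of degree at most $D_1$. This gives a set $X\subseteq K_2$ and a partition, which we extend to $K_2$ by singletons. By (P3), the number $E$ of edges of $G_2$ between different parts satisfies
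\[E\le D_1|X|+\frac{D_1\ell n}{k_1L_1}+\frac{n}{L_1^\kappa}\le D_1|X|+\frac{\theta n}{6D_1L_1}.\]

We next bound $E$ from below. Each part $S$ has at most $D_1k_1L_1<\sqrt n$ vertices, so $\partial_{G_2}(S)\ge1$. Consequently,
\[\partial_{G_2}(S)\ge\frac{|S\cap K_1|}{D_1L_1}\qquad\text{whenever }|S\cap K_1|<L_1\text{ or }\partial_{G_2}(S)>k_1.\]
By (P2), the other parts contain at most $n/L_1^\kappa\le\theta n/2$ vertices of $K_1$. No edge of $G_2$ leaves $K_2$, so (P1) gives $E\ge\theta n/(4D_1L_1)$. Comparing the two bounds,
\[|X|\ge\frac{\theta n}{12D_1^2L_1}\ge\frac{n}{\ell^{9/\alpha}}.\]

It remains to check the hypotheses of Proposition~\ref{p:iterate} for $H=G_3$ and $b=1/10$. Let $P$, $L$ and $q$ be as in that proposition, so that $\ell\le L\le n$. Set $D=\lceil\log L\rceil$ and $L'=\lfloor L/q\rfloor\ge\sqrt L$. Since $P=|X|/L\ge n/L^{10/\alpha}$, we have
\[n/(L')^\kappa\le n/L^{11/\alpha}\le P/L.\]
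Thus (b) follows from (P3) applied at $L'$. Moreover, $q^3D=O((\log L)^{4.3})$, so $10^{11}q^3D\le k(L')$. In a disjoint family as in (a), every set contains at least $L'$ vertices of $K_2$, and at most one contains more than half of $K_2$. By (P2), the family has at most $1+P/L\le P/4$ members. Hence $G_3$ contains a cycle of length at least $|X|/16\ge n/(16\ell^{9/\alpha})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:growing}}\label{sec:transitive}
We verify (A1)--(A3), apply Theorem~\ref{thm:general} with $\delta=1/2$, and then raise the probability with the following sharp threshold statement in the spirit of Friedgut and Kalai~\cite{FK96}.

\begin{lemma}\label{l:sharp}
Fix $\eps>0$. Let $G$ be a connected vertex-transitive graph of degree $d=n^{o(1)}$, and let $1/(2d)\le p\le1/(1+\eps)$. If $G_p$ contains a cycle of length at least $cn$ with probability at least $1/2$, then \textbf{whp} so does $G_{(1+\eps)p}$.
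\end{lemma}
\begin{proof}
Let $\pi(\rho)$ be the probability that $G_\rho$ has such a cycle. Every orbit of edges has size at least $n/2$. So, by Russo's formula, each edge is pivotal with probability at most $2\pi'/n$. Either $\pi'\ge\sqrt n$, or Lemma~\ref{l:talagrand} applies with $I=2/\sqrt n$. In both cases, for $\rho\ge p$,
\[\frac{\mathrm d}{\mathrm d\rho}\log\frac{\pi}{1-\pi}=\Omega\left(\frac{\log n}{\rho\log(4d)}\right).\]
The integral of the right-hand side over $[p,(1+\eps)p]$ tends to infinity.
\end{proof}

\paragraph{Bounded degree.}
The three estimates below adapt known arguments. The first is due to Schramm (see~\cite{EH1}), the second uses the encoding of ghost vertices by coins from~\cite{EH2}, and the third uses the inequality of Coulhon and Saloff-Coste~\cite{CSC}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All constants in this proof depend only on $d$ and $\eps$. We verify (A1)--(A3) at $p_1=p+\eps/3$. Condition (A1) is clear.

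\emph{Two-point connectivity.} By transitivity, the expected order of the component of any vertex $u$ in $G_p$ is at least $\eps^3n$. In particular $p\ge1/(2d)$, since otherwise this expectation is at most $2$. Also, at least $\eps^3n/2$ vertices $v$ satisfy $\PP[u\leftrightarrow v]\ge\eps^3/2$. Form an auxiliary graph by joining $u$ and $v$ whenever $\PP[u\leftrightarrow v]\ge\min\{\eps^3/2,1/(2d)\}$. It contains $G$, and its closed neighbourhoods have size at least $\eps^3n/2$, so its diameter is at most $6/\eps^3$. By Harris' inequality, there is a constant $\tau>0$ with
\begin{equation}\label{eq:tau}
\PP[u\leftrightarrow v]\ge\tau\qquad\text{for all }u,v\in V(G).
\end{equation}

\emph{Condition (A3).} Given $\eta>0$, choose an integer $s$ large, then an integer $N$ large in terms of $s$, and set $m=2(2d)^N$. Let $A$ and $B$ be sets of $m$ vertices, which we may assume to be disjoint. For $\rho\in[p,p_1]$, give each vertex of $A\cup B$ its own $N$ independent Bernoulli$(\rho)$ coins, and call it \emph{active} if all of them succeed. Let $\pi(\rho)$ be the probability that $G_\rho$ joins an active vertex of $A$ to an active vertex of $B$. By \eqref{eq:tau}, we have $\pi(p)\ge(1-\e^{-2})^2\tau\ge\tau/2$.

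A coin is pivotal with probability at most $\rho^{N-1}$. If an edge $xy$ is pivotal and absent, then $x$ and $y$ lie in distinct components, each containing an active vertex. Either both components have order at least $s$, or there is an active vertex within distance $s$ of $xy$. By Lemma~\ref{l:ghost}, the edge is pivotal with probability at most
\[\frac{1}{1-\rho}\left(\frac{Cd}{\sqrt{\rho s}}+2d^{s+1}\rho^N\right).\]
Since $1/(2d)\le\rho\le1-2\eps/3$, the choice of $s$ and $N$ makes all these probabilities as small as we wish. Integrating the inequality of Lemma~\ref{l:talagrand} over $[p,p_1]$ then gives $\pi(p_1)\ge1-\eta$.

\emph{Condition (A2).} Let $1\le|S|\le n/2$, and let $R\le\diam(G)$ be the least integer with $\beta(R)\ge2|S|$. Join each ordered pair of vertices at distance at most $R$ by a uniformly random shortest path. By transitivity, each vertex is a non-initial vertex of at most $R\beta(R)$ of these paths in expectation. At least $|S|\beta(R)/2$ of the paths start in $S$ and end outside it, and each of these visits the external neighbourhood of $S$. Hence $\partial_G(S)\ge|S|/(2R)$.

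Put $r=R-1$, so that $\beta(r)<2|S|$. By Lemma~\ref{l:TT}, one of the following holds: $r<C$, or $r^2<2C|S|$, or $n=\beta(\diam(G))\le2C|S|\diam(G)/r$. In all three cases,
\[\partial_G(S)=\Omega\big(\min\{|S|^{1/2},\,n/\diam(G)\}\big).\]
As $n/\diam(G)\ge(\log n)^5$ and $p_1\ge1/(2d)$, this is (A2) for a suitable constant $\alpha$.

By Theorem~\ref{thm:general}, the graph $G_{p+2\eps/3}$ has a cycle of length at least $cn$ with probability at least $1/2$. Lemma~\ref{l:sharp} completes the proof.
\end{proof}

We can now justify the remark after Theorem~\ref{thm:main}. The proof of \eqref{eq:tau} did not use the bound on the diameter. Take two vertices at distance $h=\diam(G)$. The edge sets between consecutive spheres around one of them are $h$ disjoint cuts between the two, and at least half of these have at most $dn/h$ edges. So $\tau\le\exp(-h\eps^{dn/h}/2)$, which gives $h=O(n/\log n)$.

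\paragraph{Growing degree.}

\begin{proof}[Proof of Corollary~\ref{cor:growing}]
Let $p=\lambda/d$ and $y=y(\lambda)>0$. Conditions (A1) and (A2) are immediate, so we check (A3). Let $L_1$ be a largest component of $G_p$, with ties broken at random. Let $y_t$ be the probability that the Poisson$(\lambda)$ Galton--Watson process has at least $t$ individuals, so that $y_t\downarrow y$.

Since $d\to\infty$, for fixed $t$ the component of a given vertex has order at least $t$ with probability $y_t+o(1)$. This remains true after a bounded number of other vertices are deleted from $G$. By transitivity, the vertex lies in $L_1$ with probability at least $y-o(1)$. So it lies in a component of order at least $t$ other than $L_1$ with probability at most $y_t-y+o(1)$.

Let $A$ be a set of $m$ vertices. Explore from its vertices in turn, each time finding up to $t$ vertices and avoiding both the rest of $A$ and the vertices found earlier. Whatever happened before, each exploration finds $t$ vertices with probability at least $y-o(1)$. Therefore
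\[\PP[A\cap V(L_1)=\varnothing]\le(1-y)^m+m(y_t-y)+o(1).\]
Choosing first $m$ and then $t$ large makes this at most $\eta/2$. Two sets which both meet $L_1$ are joined by a path, so (A3) holds. The corollary follows from Theorem~\ref{thm:general} and Lemma~\ref{l:sharp}.
\end{proof}

\end{document}
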